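\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G(\theta_0,\theta_1,\theta_2)}
\newcommand{\jj}{\mathbf j}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Three eigenvalues and bounded second largest eigenvalue]{Graphs with three eigenvalues and bounded second largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Gavrilyuk, Greaves, and Koolen proved that the order of a connected biregular graph with three distinct eigenvalues is bounded in terms of its second largest eigenvalue $\theta_1$, provided that $\theta_1>0$.
We give a short, self-contained proof, which needs no structure theory and yields the explicit bound $500(\theta_1+1)^6$.
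We then extend the finiteness statement to all nonregular graphs with three distinct eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

The systematic study of nonregular graphs with three distinct adjacency eigenvalues goes back to Muzychuk and Klin~\cite{MK} and Van Dam~\cite{Dam}, following work of Bridges and Mena~\cite{BM}.
Most known examples are \textbf{biregular}, that is, their vertices have exactly two different valencies.
They include complete bipartite graphs, certain cones over strongly regular graphs, and graphs built from designs; see \cite{GY} for recent constructions.

Infinitely many strongly regular graphs have second largest eigenvalue $1$, for instance the complements of the square grids.
Cheng, Gavrilyuk, Greaves, and Koolen showed that biregular graphs behave differently.

\begin{theorem}[{\cite[Theorem 4.7]{CGGK}}]\label{thm:main}
For each positive integer $t$ there is a constant $C(t)$ with the following property.
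Every connected biregular graph with exactly three distinct eigenvalues $\theta_0>\theta_1>\theta_2$ and $0<\theta_1\leqslant t$ has at most $C(t)$ vertices.
\end{theorem}

The proof in \cite{CGGK}, the only one we know of, has three branches.
Graphs with $\theta_2\geqslant-2t$ are handled by valency bounds and a theorem of Van Dam and Kooij~\cite{DK}.
Cones are handled by Neumaier's theorem~\cite{Neu} on strongly regular graphs with fixed smallest eigenvalue.
The remaining graphs fall into two cases, each finished by the multiplicity bound of Bell and Rowlinson~\cite{BR}.
The argument also relies on a classification of the graphs with three eigenvalues whose complement is disconnected.

We prove Theorem~\ref{thm:main} with $C(t)=500(t+1)^6$, using none of these results.
From \cite{CGGK} we keep the idea of playing the trace of the adjacency matrix against a quadratic multiplicity bound.
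The simplification comes from two inequalities, Lemmas~\ref{lem:small} and~\ref{lem:order}, that hold for cones and non-cones alike and for every value of $\theta_2$.
They allow us to treat all graphs at once.

Cheng, Greaves, and Koolen~\cite{CGK} classified, with the help of a computer, all connected graphs with three eigenvalues and $\theta_1\leqslant1$.
Only two of them are nonregular with $\theta_1>0$.
Our lemmas also show that Theorem~\ref{thm:main} remains true, for every $t$, with `nonregular' in place of `biregular'.
To our knowledge this is new for $t\geqslant2$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:bounds} contains two bounds that hold for any number of valencies.
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:bireg}.
Section~\ref{sec:general}, on which that proof does not depend, gives the extension to nonregular graphs.
We close with two questions in Section~\ref{sec:open}.

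\section{Graphs with three distinct eigenvalues}\label{sec:prelim}

We take for granted the Perron--Frobenius theorem, interlacing, and the definition of an equitable partition~\cite{GR}.
The all-ones vector and matrix are $\jj$ and $J$.
As in \cite{CGGK}, $\G$ denotes the set of connected nonregular graphs whose distinct eigenvalues are $\theta_0>\theta_1>\theta_2$.

Let $\Gamma\in\G$ have $n$ vertices and adjacency matrix $A$, and put
\[
 r:=\theta_1, \qquad s:=-\theta_2.
\]
\emph{We assume throughout that $r>0$.}
Since $\Gamma$ contains an induced path on three vertices, $s\geqslant\sqrt2$.

The matrix $(A-rI)(A+sI)$ annihilates the eigenspaces of $\theta_1$ and $\theta_2$, and acts as a positive scalar on the one-dimensional eigenspace of $\theta_0$.
This gives the well-known identity (see \cite{Dam})
\[
 (A-rI)(A+sI)=\alpha\alpha^\top,
\]
where $\alpha$ is a positive vector with $A\alpha=\theta_0\alpha$.
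Write $d_x$ for the valency of a vertex $x$, and $\nu_{x,y}$ for the number of common neighbours of distinct vertices $x$ and $y$.
Comparing entries, we find
\begin{equation}\label{eq:entries}
 d_x=\alpha_x^2+rs \quad\text{ and }\quad \nu_{x,y}=\alpha_x\alpha_y+(r-s)A_{x,y}.
\end{equation}
A \textbf{non-neighbour} of $x$ is a vertex other than $x$ that is not adjacent to $x$.
If $y\sim x$, then the number of neighbours of $y$ that are non-neighbours of $x$ is
\begin{equation}\label{eq:out}
 d_y-1-\nu_{x,y}=(r+1)(s-1)-\alpha_y(\alpha_x-\alpha_y).
\end{equation}

We reserve $a$ and $b$ for the largest and the smallest entry of $\alpha$, so that $a>b>0$ and the largest valency is $k:=a^2+rs$.
Finally, let $m$ be the multiplicity of $\theta_2$.
From $\operatorname{tr}A=0$ we get $m(r+s)=(n-1)r+\theta_0$.
As $\theta_0<n$, it follows that
\begin{equation}\label{eq:mult}
 ms<(r+1)n.
\end{equation}

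\section{Two bounds on the number of vertices}\label{sec:bounds}

The lower bound comes from a crude form of the absolute bound; compare \cite{DGS,BR}.

\begin{lemma}\label{lem:lower}
Let $\Gamma\in\G$. Then $s^2<6(r+1)^2n$.
\end{lemma}

\begin{proof}
The matrix $B=A-rI$ has rank $m+1$, and its off-diagonal entries are $0$ or $1$.
Hence the entrywise product $B\circ(B-J)$ equals $r(r+1)I$, which has rank $n$.
An entrywise product of matrices of rank one has rank at most one, so $\rank(X\circ Y)\leqslant\rank X\cdot\rank Y$ for all $X$ and $Y$.
Thus $n\leqslant(m+1)(m+2)\leqslant6m^2$.
By \eqref{eq:mult}, we obtain $ns^2\leqslant6m^2s^2<6(r+1)^2n^2$.
\end{proof}

The upper bound is the count behind the relation $(n-1-k)\mu=k(k-1-\lambda)$ for strongly regular graphs, carried out at a vertex of largest valency.

\begin{lemma}\label{lem:count}
Let $\Gamma\in\G$, let $x$ be a vertex with $\alpha_x=a$, and let $W$ be its set of non-neighbours. Then
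\[
 ab(n-1-k)\leqslant\sum_{z\in W}a\alpha_z\leqslant k(r+1)(s-1).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $|W|=n-1-k$.
By \eqref{eq:entries}, the sum counts the edges between $W$ and the $k$ neighbours of $x$.
By \eqref{eq:out}, each neighbour of $x$ lies on at most $(r+1)(s-1)$ of these edges.
\end{proof}

\section{Biregular graphs}\label{sec:bireg}

Now let $\Gamma\in\G$ be biregular.
By \eqref{eq:entries}, $\alpha$ takes only the values $a$ and $b$, say on the sets $V_1$ and $V_2$ respectively.
Vertices in $V_1$ have valency $k$, and vertices in $V_2$ have valency $k_2:=b^2+rs<k$.

\subsection{The valency partition}

The facts in the next lemma are known; see \cite{Dam} and \cite[Theorem 4.3]{CGGK}.
We derive them from a single linear relation, of the kind used for graphs with two main eigenvalues~\cite{Row}.

\begin{lemma}\label{lem:quotient}
The partition $\{V_1,V_2\}$ is equitable, and its quotient matrix $Q$ has eigenvalues $\theta_0$ and $\theta:=rs-ab$.
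Moreover, $\theta\in\{r,-s\}$, and $r$ and $s$ are integers.
\end{lemma}

\begin{proof}
Every vertex $x$ satisfies $(\alpha_x-a)(\alpha_x-b)=0$, so $d_x=(a+b)\alpha_x+rs-ab$. That is,
\[
 A\jj=(a+b)\alpha+\theta\jj .
\]
Hence $A$ preserves the plane spanned by $\alpha$ and $\jj$, and has eigenvalues $\theta_0$ and $\theta$ on it.
This plane consists of the vectors that are constant on $V_1$ and on $V_2$, which proves the first assertion.
Since $\theta_0$ is a simple eigenvalue of $A$, we have $\{r,-s\}=\{\theta,\theta'\}$ for some $\theta'\neq0$.

The minimal polynomial of $A$ has integer coefficients, so $\theta_0+\theta+\theta'$ is an integer.
So is $\theta_0+\theta=\operatorname{tr}Q$, and hence so is $\theta'$.
The ends of an edge between $V_1$ and $V_2$ have $ab+r-s=\theta'(1-\theta)$ common neighbours.
Thus the algebraic integer $\theta$ is rational, and so it is an integer.
\end{proof}

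In particular $r\geqslant1$ and $s\geqslant2$, the numbers $a^2$ and $b^2$ are positive integers, and
\begin{equation}\label{eq:ab}
 r(s-1)\leqslant ab\leqslant(r+1)s.
\end{equation}

\subsection{Bounding the order}

The first two tests in the next proof appear in separate cases of the proof in \cite{CGGK}, after cones have been excluded.
The point is that they can be chained together, with no such exclusion.

\begin{lemma}\label{lem:small}
We have $s\leqslant b^2+r$.
\end{lemma}

\begin{proof}
Suppose that $b^2+r-s<0$.
By \eqref{eq:entries}, no two vertices of $V_2$ are adjacent.
Then $\theta_0\theta=\det Q\leqslant0$, so $\theta=-s$ and $ab=rs+s>k_2$.
A nonadjacent pair in $V_1\times V_2$ would therefore have more than $k_2$ common neighbours, which is impossible.
So every vertex of $V_2$ has neighbourhood exactly $V_1$.
If $|V_2|=1$, this gives $k_2=n-1\geqslant k$, a contradiction.
Otherwise two vertices of $V_2$ have $k_2>b^2$ common neighbours, contrary to \eqref{eq:entries}.
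\end{proof}

\begin{lemma}\label{lem:order}
We have $n\leqslant9a^2$.
\end{lemma}

\begin{proof}
Both $(r+1)(s-1)$ and $rs$ are at most $2r(s-1)$, and hence at most $2ab$ by \eqref{eq:ab}.
The first of these bounds and Lemma~\ref{lem:count} give $n\leqslant3k+1$.
The second gives $k\leqslant a^2+2ab<3a^2$, so $k\leqslant3a^2-1$.
\end{proof}

We can now prove Theorem~\ref{thm:main}, in the following explicit form.

\begin{theorem}\label{thm:explicit}
Let $\Gamma$ be an $n$-vertex biregular graph in $\G$ with $\theta_1>0$. Then $n<500(\theta_1+1)^6$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:order} and \eqref{eq:ab} give
\begin{equation}\label{eq:key}
 n\leqslant 9(r+1)^2s^2/b^2 .
\end{equation}
Comparing this with Lemma~\ref{lem:lower}, we see that $b^2<54(r+1)^4$.
By Lemma~\ref{lem:small} and $b\geqslant1$,
\[
 s^2/b^2\leqslant(b^2+r)^2/b^2\leqslant b^2+2r+r^2<55(r+1)^4 .
\]
Substituting into \eqref{eq:key} yields $n<495(r+1)^6$.
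\end{proof}

\section{Graphs with any number of valencies}\label{sec:general}

Here we drop the assumption that $\Gamma$ is biregular.
We use one outside result, due to Van Dam~\cite[Proposition 2]{Dam}: a connected graph with three distinct eigenvalues is complete bipartite unless its largest eigenvalue is an integer.
As $r>0$, it follows that $\theta_0$ is an integer, and hence so are $r-s$, $rs$, and all entries of $\alpha\alpha^\top$.
Thus $b\geqslant1$.
Also $(\alpha_y-\alpha_z)^2$ is always an integer, so \emph{distinct entries of $\alpha$ differ by at least $1$}.

Part (i) of the following lemma is essentially \cite[Lemma 3.1]{CGGK}.
Part (ii) takes over the role of the upper bound in \eqref{eq:ab}, and it is where nonregularity is used.

\begin{lemma}\label{lem:general}
Let $\Gamma\in\G$. Then
\begin{enumerate}[(i)]
 \item $\alpha_z(a-\alpha_z)\leqslant(r+1)s$ for every vertex $z$;
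 \item $ab\leqslant2(r+1)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_x=a$. Part (i) is trivial if $z=x$, follows from \eqref{eq:out} if $z\sim x$, and follows from $\nu_{x,z}\leqslant d_z$ otherwise.

For (ii), let $c=\alpha^\top\alpha/\alpha^\top\jj$, so that $c\geqslant b$, and let $v=\jj-\alpha/c$.
Then $v\ne0$ and $v^\top\alpha=0$, whence $v^\top\jj=v^\top v$.
Using $\alpha_z^2=c\alpha_z(1-v_z)$, we obtain
\[
 -s\,v^\top v\leqslant v^\top Av=v^\top A\jj=\sum_zv_z(\alpha_z^2+rs)
 =rs\,v^\top v-c\sum_z\alpha_zv_z^2\leqslant(rs-b^2)\,v^\top v .
\]
So $b^2\leqslant(r+1)s$. Now add the inequality $b(a-b)\leqslant(r+1)s$ from (i).
\end{proof}

\begin{theorem}\label{thm:general}
For each positive integer $t$ there is a constant $C'(t)$ such that every graph in $\G$ with $0<\theta_1\leqslant t$ has at most $C'(t)$ vertices.
\end{theorem}

\begin{proof}
Any two nonadjacent vertices have a common neighbour, so $n\leqslant k^2+1$.
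Also $k=a^2+rs$, and $a\leqslant2(r+1)s$ by Lemma~\ref{lem:general}.
It is therefore enough to bound $s$.
Suppose that $s$ is sufficiently large in terms of $t$; all implied constants below depend on $t$ alone.
We show that $\Gamma$ is biregular with $b=O(1)$.
Fix a vertex $x$ with $\alpha_x=a$.

\smallskip\noindent\textbf{Claim 1.} \emph{We have $s=O(a)$, $a=O(s)$, $b=O(1)$, and $n=O(s^2)$.}

Applying \eqref{eq:entries} to an edge at a vertex of smallest valency gives $ab\geqslant s-r\geqslant s/2$.
Hence $k=O(a^2)$, and $n=O(a^2)$ by Lemma~\ref{lem:count}.
Lemma~\ref{lem:lower} now gives $s=O(a)$, and the rest follows from Lemma~\ref{lem:general}(ii) and $b\geqslant1$.

\smallskip
Call a vertex $z$ \textbf{low} if $\alpha_z<a/2$, and \textbf{high} otherwise.
Vertices of smallest valency are low.
By Lemma~\ref{lem:general}(i), we have $\alpha_z=O(1)$ if $z$ is low, and $a-\alpha_z=O(1)$ if $z$ is high.
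Since $A\alpha=\theta_0\alpha$, every vertex $z$ satisfies
\begin{equation}\label{eq:defect}
 \sum_{w\sim z}(a-\alpha_w)=ad_z-\theta_0\alpha_z .
\end{equation}

\smallskip\noindent\textbf{Claim 2.} \emph{The low vertices are pairwise nonadjacent, each high vertex has $O(s)$ non-neighbours, and $\theta_0=a^2+O(s)$.}

Adjacent low vertices would have $O(1)-s<0$ common neighbours.
So the low vertices index a principal submatrix $-rI$ of $A-rI$.
Their number is therefore at most $m+1$, which is $O(s)$ by \eqref{eq:mult}.
By Lemma~\ref{lem:count}, $x$ has $O(ks/a^2)=O(s)$ high non-neighbours.
Thus $n=k+O(s)=a^2+O(s)$, while every high vertex has valency $a^2+O(s)$.
Finally, for $z=x$ the left side of \eqref{eq:defect} is $O(s^2)$, so $\theta_0=k+O(s)$.

\smallskip\noindent\textbf{Claim 3.} \emph{Every low vertex $y$ has $\alpha_y=b$, and $ab=rs+O(1)$.}

The vertex $y$ has $rs+O(1)$ neighbours, all of them high.
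So \eqref{eq:defect} gives $ars-a^2\alpha_y=O(s)$, that is, $a\alpha_y=rs+O(1)$.
The entries of $\alpha$ at low vertices thus differ by $O(1/s)$, and so they coincide.

\smallskip\noindent\textbf{Claim 4.} \emph{Every high vertex $z$ has $O(1)$ low neighbours.}

By Claim 2, there is an integer $K$, depending only on $t$, such that $z$ has at most $Ks$ non-neighbours.
By \eqref{eq:out} and Claim 3, each low neighbour of $z$ is adjacent to $s+O(1)$ of them.
Two low vertices have $b^2=O(1)$ common neighbours.
So $K+1$ low neighbours of $z$ would together be adjacent to $(K+1)s-O(1)>Ks$ non-neighbours of $z$, which is impossible.

\smallskip\noindent\textbf{Claim 5.} \emph{Every high vertex $z$ has $\alpha_z=a$.}

By Claims 2 and 4, the left side of \eqref{eq:defect} differs by $O(s)$ from the sum of $a-\alpha_w$ over all high vertices $w$.
That sum does not depend on $z$.
Subtracting \eqref{eq:defect} for $z$ from \eqref{eq:defect} for $x$, we get
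\[
 (a-\alpha_z)(a^2+a\alpha_z-\theta_0)=O(s).
\]
The second factor is $a^2+O(s)$.
Hence $a-\alpha_z=O(1/s)$, and so $\alpha_z=a$.

\smallskip
By Claims 3 and 5, $\Gamma$ is biregular.
Lemma~\ref{lem:small} then gives $s\leqslant b^2+r=O(1)$, contradicting the assumption that $s$ is large.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[(I)]
 \item What is the best exponent in Theorem~\ref{thm:explicit}?
 It is at least $3$: for each prime power $q$, Van Dam~\cite{Dam} constructed a biregular graph with three eigenvalues, $\theta_1=q$, and $2q^3+q^2+q$ vertices.

 \item The authors of \cite{CGGK} ask for an analogue of Theorem~\ref{thm:main} in which the smallest eigenvalue is bounded instead.
 Our argument does not decide this.
 Does such an analogue hold for all nonregular graphs with three eigenvalues?
\end{enumerate}

\end{document}
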